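\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{\large\bf FRW string cosmology with Kalb--Ramond flux:\\ all dilaton potentials with a polynomial Hojman charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study FRW string cosmology with a nonzero isotropic field strength $H_{\mu\nu\rho}$ and an arbitrary analytic dilaton potential $W(\psi)$. We determine all potentials that admit a conserved charge polynomial in the velocities, with no bound on the degree. In a flat universe there are exactly five families: $W\propto e^{\psi}$, and the combinations of $e^{(3\pm\sqrt3)\psi}$ with either $e^{(5\pm\sqrt3)\psi}$ or $e^{(2\pm\sqrt3)\psi}$. In an open or closed universe only $W\propto e^\psi$ remains. In every case we obtain the general solution by quadratures. For one family with positive coefficients, every expanding solution runs from a big bang to de Sitter space with a stabilized dilaton.
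\end{abstract}

\section{Introduction}

At low energies, string cosmology describes a metric, a dilaton $\psi$ and a three-form field strength $H$ \cite{LWC}. Without a dilaton potential, the FRW equations can be solved for every spatial curvature \cite{CLW}. A potential is needed to fix the dilaton, but exact solutions with both a potential and a flux are scarce. Such models have mostly been studied by phase-space methods \cite{BCL,ST}.

Symmetries are the usual way to find solvable potentials. Besides Noether's theorem one can use that of Hojman \cite{Hoj}, which has been applied to scalar and scalar-tensor cosmology \cite{CR,PC}. Darabi, Golmohammadi and Rezaei-Aghdam \cite{DGR} applied it to flat FRW string cosmology and obtained particular solutions for four families of potentials. They assumed special forms for the symmetry vector, and their three-form acts only as a constant shift of the potential (see Sec.~2). Moreover, Hojman charges exist for every potential \cite{PLC}. A classification must therefore specify which charges are allowed.

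The standard choice is charges polynomial in the velocities. Without flux, Fr\'e, Sagnotti and Sorin \cite{FSS} constructed many integrable potentials, and Sokolov and Sorin \cite{SS} treated degrees one, two and three systematically. With flux, the model is equivalent to a two-field model with a hyperbolic field space. For such models, Noether point symmetries were classified in \cite{GGLP}, and exact solutions were obtained from a superpotential in \cite{Russo}. The closest result to ours is that of Christodoulidis and Paliathanasis \cite{CP}, who found the general solution for a constant potential and for one exponential tuned to the kinetic coupling.

In this paper we classify the potentials for nonzero flux, for all degrees and all three spatial geometries. We make no ansatz for the potential or for the coefficients of the charge. To our knowledge both the classification and the two-exponential solutions with flux are new. The proof rests on the fact that the string coupling of the dilaton to the flux brings the irrational number $\sqrt3$ into the equations.

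The paper is organized as follows. Sec.~2 gives the field equations, and Sec.~3 recalls Hojman's method. In Sec.~4 we prove the classification and solve the models. Secs.~5 and 6 contain a discussion and the conclusion.

\section{Preliminaries in String Cosmology}

We use the same action as \cite{DGR},
\begin{equation}
S=\int d^4x\sqrt{-g}\,e^{\psi}\Big(R-\tfrac1{12}H_{\mu\nu\rho}H^{\mu\nu\rho}+\partial_\mu\psi\,\partial^\mu\psi-W(\psi)\Big),
\end{equation}
with an FRW metric of scale factor $a(t)$ and curvature $k=0,\pm1$. A homogeneous isotropic three-form is a multiple $h$ of the comoving volume form. The identity $dH=0$ makes $h$ constant, and the field equation of $H$ then holds identically.

The form $H=a^2\,dt\wedge dx\wedge dy$ of \cite{DGR} is not of this type. Its stress tensor singles out the $z$ axis, which is incompatible with an FRW metric. In the reduced Lagrangian it only replaces $W$ by $W-\frac12$.

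In the Einstein frame $\bar g=e^{\psi}g$, with $\bar a=e^{\psi/2}a$ and lapse $\bar N$, the point-like Lagrangian is
\begin{equation}
\mathcal L=\frac{\bar a^3}{\bar N}\Big(\frac12\dot\psi^2-6\frac{\dot{\bar a}^2}{\bar a^2}\Big)-\bar N\Big(\bar a^3e^{-\psi}W+\frac{h^2e^{2\psi}}{2\bar a^3}-6k\bar a\Big).
\end{equation}
From now on $h\neq0$, and a dot refers to the time $\tau$ in which $\bar N=\bar a^3/|h|$. Put
\[
\nu=\pm\sqrt3,\qquad \chi=\frac6\nu\ln\bar a,\qquad r=e^\psi,\qquad y=\bar a^2=e^{\nu\chi/3}.
\]
Then $\mathcal L\propto\dot\psi^2-\dot\chi^2-\Omega$, taken at zero energy, where
\begin{equation}
\Omega=r^2+\kappa y^2+y^3U(\psi),\qquad \kappa=-\frac{12k}{h^2},\qquad U=\frac{2e^{-\psi}W}{h^2}.
\end{equation}
With $u=\psi+\chi$ and $v=\psi-\chi$, the field equations become
\begin{equation}\label{eom}
\dot u=\bar p,\qquad \dot v=-p,\qquad \dot p=\Omega_u,\qquad \dot{\bar p}=-\Omega_v,\qquad p\bar p=\Omega .
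\end{equation}
Both signs of $\nu$ describe the same model. The change $(\nu,\chi)\to(-\nu,-\chi)$ exchanges $u$ with $v$ and $p$ with $-\bar p$. We call it the \emph{mirror}.

\section{Hojman conservation method and polynomial charges}

Define $X=e^u$, $Y=e^v$, $P=e^{-u}p$, and write $\Omega=XY(1+w)$. Where $P\ne0$ we may use $Y$ as the time, and (\ref{eom}) becomes
\begin{equation}\label{red}
\frac{dX}{dY}=-\frac{1+w}{P^2},\qquad \frac{dP}{dY}=-\frac{w_X}{P}.
\end{equation}
This flow has Hamiltonian $(1+w)/P$, so it is divergence free. Hojman's theorem takes the following form \cite{Hoj,GG}.

\begin{theorem}
If a vector field $Z=Z^X\partial_X+Z^P\partial_P$, which may depend on $Y$, maps solutions of (\ref{red}) to solutions, then $\partial_XZ^X+\partial_PZ^P$ is conserved.
\end{theorem}

Conversely, near a generic point any nonconstant conserved quantity $Q$ has a conserved partner $\Theta$ with $dX\wedge dP=d\Theta\wedge dQ$. Then
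\begin{equation}\label{Z}
Z=Q\,\Theta\,\partial_\Theta
\end{equation}
is a symmetry whose Hojman charge is $Q$. So every conserved quantity is a Hojman charge, and the mere existence of one does not restrict $W$, as stressed in \cite{PLC}.

We call $F$ a \emph{polynomial charge} if it is a polynomial in $\dot\chi,\dot\psi$ with coefficients smooth in $(\chi,\psi)$ on some open set, and if it is conserved and nonconstant on the constraint surface $p\bar p=\Omega$. This notion does not depend on the frame or on the choice of lapse $\bar N(\chi,\psi)$. The charge is required to exist for only one value $h\neq0$.

\section{FRW String Cosmology with flux}

\begin{theorem}\label{main}
Let $h\neq0$ and let $W$ be real analytic on an interval. For $k=0$, a polynomial charge exists if and only if $W=\frac12h^2e^\psi U$ with
\begin{align*}
\text{\rm(I)}\quad &U=\text{\rm const},\qquad\text{or}\\
\text{\rm(II)}\quad &U=Ae^{(2-\nu)\psi}+Be^{(4-\nu)\psi},\qquad\text{or}\\
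\text{\rm(III)}\quad &U=Ae^{(2-\nu)\psi}+Be^{(1-\nu)\psi},
\end{align*}
where $A,B$ are constants and $\nu=\pm\sqrt3$. For $k=\pm1$, one exists if and only if {\rm(I)} holds. In each case there is a charge of degree two.
\end{theorem}

Sufficiency is proved in Sec.~4.6. For necessity we assume that a charge exists and that $U\not\equiv0$. We first expand the charge at small scale factor, which gives a linear equation for $U$. We then restrict the exponents of $U$ by taking limits at $\psi\to\pm\infty$. Complex charges and complex values of the variables are allowed.

\subsection{The form of the charge}

The parts of a charge that are even and odd in the velocities are separately conserved, so we fix the parity. Using $p\bar p=\Omega$, a charge can be written uniquely as
\begin{equation}\label{normal}
F=\sum_{i=0}^nc_i\,p^i+\sum_{i=1}^n\bar c_i\,\bar p^{\,i}.
\end{equation}
With $\bar c_0=c_0$ and $c_i=\bar c_i=0$ for $i>n$, conservation implies, for $i\ge2$,
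\begin{equation}\label{chain}
\partial_vc_{i-2}=\Omega\,\partial_uc_i+i\,\Omega_uc_i,\qquad
\partial_u\bar c_{i-2}=\Omega\,\partial_v\bar c_i+i\,\Omega_v\bar c_i .
\end{equation}
Polynomial charges correspond to Killing tensors of the metric $\Omega\,du\,dv$. We use two standard facts.

\smallskip\noindent
{\bf(K1)} Killing tensors of a given rank are the parallel sections of a linear connection of finite rank, built polynomially from the Christoffel symbols and their derivatives \cite{HTY}. Here its coefficients are polynomials in the derivatives of $\ln\Omega$. So the charges of bounded degree span a finite-dimensional space, and they continue analytically wherever $\Omega$ is analytic and nonzero.

\smallskip\noindent
{\bf(K2)} Killing tensors of a flat metric are polynomials in Killing vectors \cite{Th}. So every charge of the \emph{free system} $\Omega=r^2$ is a polynomial in $P$, $P^{-1}$ and $J=p+\bar p$.

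\smallskip
By (K2), an eigenfunction of $\partial_\chi$ conserved by the free system has the form $P^\mu f(J)$, and its eigenvalue $-\mu$ is an integer. The lowest term in $y$ of any conserved quantity is conserved by the free system. Since $\nu$ is irrational, we obtain the following rule.

\smallskip\noindent
{\bf(R)} \emph{If $\mu$ is an integer and $e^{-\mu\chi}\sum_{j\ge0}y^jF_j(\psi,p,\bar p)$ is a nonzero conserved polynomial in the velocities, then $F_0\neq0$.}

\begin{lemma}\label{L1}
After a mirror if necessary, there is a charge
\begin{equation}\label{series}
F=e^{-\mu\chi}\sum_{j\ge0}y^jF_j,\qquad e^{-\mu\chi}F_0=P^\mu f(J),\qquad F_1=0,
\end{equation}
where the series converges for small $y$. Here $\mu\ge0$ is an integer and $f=\sum f_mJ^m$ is a nonzero even or odd polynomial, with $f(0)=0$ if $\mu=0$.
\end{lemma}

\begin{proof}
At fixed $\psi$, (K1) gives a linear system in $y$. It has a regular singular point at $y=0$, because $\Omega\to r^2$ there. Choose an eigenvector $F$ of its monodromy on the space of charges modulo constants.

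If the eigenvalue is not $1$, adding a constant makes $F$ a true eigenvector. If it is $1$, then $F-c\chi$ is single valued for some constant $c$. Negative powers of $y$ are then absent, since they have non-integer $\partial_\chi$-eigenvalues. The terms of order $y^0$, which include $c\chi$, are conserved by the free system, so (K2) gives $c=0$.

In both cases $F$ is a power of $y$ times a power series, and its lowest term is $P^\mu f(J)$. The mirror reverses the sign of $\mu$. As $\Omega$ has no term linear in $y$, the term $e^{-\mu\chi}yF_1$ is conserved by the free system, so it vanishes. If $\mu=0$ we subtract $f(0)$, and then $f\ne0$ by (R).
\end{proof}

The separation by powers of the scale factor follows the idea used in \cite{SS} for degrees up to three.

\subsection{A linear equation for the potential}

In the variables $X,Y,P$, the flow (\ref{eom}) is proportional to
\[
L+wP^{-1}\partial_X+w_X\partial_P,\qquad L=P^{-1}\partial_X-P\partial_Y .
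\]
At lowest order $J=XP+Y/P$, and $LP=LJ=0$. Write $\equiv$ for equality modulo the image of $L$ on Laurent polynomials in $P$. Since $F_1=0$, the curvature does not contribute at order $y^3$. With $w$ now denoting $y^3U/r^2$, conservation at this order requires
\begin{equation}\label{first}
\mu P^{\mu-1}f\,w_X+P^\mu f'\,\big(w+Xw_X-Yw_X/P^2\big)\equiv0 .
\end{equation}
Let $\mathcal E=X\partial_X+Y\partial_Y$. Computing $L(Yw/P)$ gives $Yw_X/P^2\equiv w+Yw_Y$. Hence the bracket in (\ref{first}) is $\equiv Xw_X-Yw_Y=\nu w$, and $Jw_X/P\equiv(\mathcal E+1)w$. Multiplying (\ref{first}) by $JP^{-\mu}$, we find
\begin{equation}\label{first2}
\sum_mf_mJ^m\big[\mu(\mathcal E+1)+m\nu\big]w\equiv0 .
\end{equation}

Take $N$ large and of the same parity as $f$, and define
\[
\mathcal O_N\Big(\sum_i s_iP^i\Big)=\sum_i\partial_X^{(N+i)/2}\,\partial_Y^{(N-i)/2}s_i ,
\]
where $N-i$ is even. The Leibniz rule gives
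\[
\mathcal O_NL=0,\qquad \mathcal O_N(Js)=(\mathcal E+N+1)\,\mathcal O_{N-1}s .
\]
For $U=r^\sigma$ we have $w=X^{\alpha-1}Y^{\beta-1}$, with $\alpha=(\sigma+\nu)/2$ and $\beta=(\sigma-\nu)/2$. Then $\mathcal O_N$ sends the $m$-th term of (\ref{first2}) to $f_mM_m(\sigma)r^{m-N}w$, where
\begin{equation}\label{M}
M_m(\sigma)=\big[\mu(\sigma-1)+m\nu\big]\,(\sigma)_m\,(1-\alpha)_l\,(1-\beta)_l,\qquad l=\frac{N-m}{2},
\end{equation}
and $(x)_l=x(x+1)\cdots(x+l-1)$. A differential operator is determined by its action on powers. With $\theta=d/d\psi$, the potential therefore satisfies
\begin{equation}\label{ode}
\sum_mf_m\,r^mM_m(\theta)\,U=0 .
\end{equation}
All the polynomials $M_m$ that occur have the same degree, namely $N+1$ if $\mu>0$ and $N$ if $\mu=0$. So $r=0$ and $r=\infty$ are regular singular points. The function $U$ continues analytically to each of these two \emph{ends}, and has there a convergent expansion in powers of $r$ and $\ln r$.

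The expansion can be found explicitly. Put
\[
\gamma(\sigma)=\frac1{\Gamma(\sigma)\Gamma(1-\alpha)\Gamma(1-\beta)} .
\]
Its zeros are $0,-1,-2,\dots$ and $2i\pm\nu$ with $i=1,2,\dots$. They are simple because $\nu$ is irrational.

\begin{lemma}\label{L2}
If $\mu=0$, then near $r=0$ the function $U$ is a series without logarithms whose exponents are zeros of $\gamma$. If $\mu>0$ and $m_*=\deg f$, then near $r=\infty$ it is such a series plus
\begin{equation}\label{res}
C\sum_{i\ge0}\frac{g_i}{\gamma(\sigma_i)}\,r^{\sigma_i},\qquad \sigma_i=1-\frac{m_*\nu}{\mu}-2i .
\end{equation}
Here $C$ is a constant, $\sum_ig_ir^{-2i}=\big(f(r)/f_{m_*}r^{m_*}\big)^{-\nu/\mu}$, and terms with $g_i=0$ are omitted.
\end{lemma}

\begin{proof}
The entire function
\[
b(x)=\Big[\Gamma(x)\,\Gamma\big(\tfrac{N+2-x-\nu}2\big)\,\Gamma\big(\tfrac{N+2-x+\nu}2\big)\Big]^{-1}
\]
satisfies $b(\sigma+m)M_m(\sigma)=[\mu(\sigma-1)+m\nu]\,\gamma(\sigma)$. Apply $b(\theta)$ to (\ref{ode}) term by term. The formal series $G=r^{-1}\gamma(\theta)U$ then obeys
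\[
\mu f(r)\,\theta G+\nu\,(\theta f(r))\,G=0 .
\]
So $G=0$ if $\mu=0$, and $G\propto f^{-\nu/\mu}$ if $\mu>0$. No $\sigma_i$ with $g_i\ne0$ is a zero of $\gamma$: its rational part is odd, and it is rational only when $m_*=i=0$. Since the zeros of $\gamma$ are simple, the kernel of $\gamma(\theta)$ contains no logarithms.
\end{proof}

The computation leading to (\ref{M}) also applies to an expansion around any other exponential. Let $\Omega=E_1+E_2+\cdots$, where $E_i\propto e^{\alpha_iu+\beta_iv}$, $\alpha_1\beta_1\neq0$, and $E_2$ is the only first-order correction. The coordinates $X'\propto e^{\alpha_1u}$, $Y'\propto e^{\beta_1v}$ turn $E_1$ into the free system, with $P'\propto e^{-\alpha_1u}p$ and $J'\propto\beta_1p+\alpha_1\bar p$. If a charge begins with $P'^{\mu}J'^m$, for any integer $\mu$, then for some $l$
\begin{equation}\label{test}
\big[\mu(\alpha+\beta-1)+m(\alpha-\beta)\big](\alpha+\beta)_m(1-\alpha)_l(1-\beta)_l=0,
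\end{equation}
where $\alpha=\alpha_2/\alpha_1$ and $\beta=\beta_2/\beta_1$.

We next show that the series (\ref{series}) terminates. One case must be set aside. The function $\Omega$ vanishes on a line $v=\text{const}$ or $u=\text{const}$ only if
\[
U=C_1r^{2\mp\nu}+\kappa\,C_2\,r^{\mp\nu/3},\qquad C_1C_2\ne0 .
\]
For $k=0$ these potentials are in the list of Theorem~\ref{main}. For $k\neq0$ they are excluded by Lemma~\ref{L2}, which does not allow the exponents $\pm\nu/3$. So we may assume that $\Omega$ vanishes on no such line.

\begin{lemma}\label{L3}
The function $e^{\mu\chi}F$ is a polynomial in $y$. At the end specified in Lemma~\ref{L2}, its coefficients are series in $r$ without logarithms, with exponents in $\mathbb Q+\mathbb Q\nu$.
\end{lemma}

\begin{proof}
Restrict $\psi$ to a small generic complex disc. Then $U\neq0$, and the zero set of $\Omega$ is a disjoint union of smooth curves transversal to the lines $u=\text{const}$ and $v=\text{const}$. By (K1), $F$ continues along any path that avoids these curves.

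By (\ref{chain}), $c_n$ depends only on $u$, so it is holomorphic across each curve. If $c_i$ is holomorphic there, then (\ref{chain}) shows that $c_{i-2}$ is a holomorphic function plus a function of $u$, so it is holomorphic too. The mirror argument applies to the $\bar c_i$. Thus $e^{\mu\chi}F$ is entire in $y$. Since $U\ne0$, the point $y=\infty$ is regular singular, and so $e^{\mu\chi}F$ is a polynomial.

For the coefficients of the powers $y^j$, (\ref{chain}) is a triangular system of first-order equations in $\psi$. These have constant coefficients, sources built from $U$, and homogeneous solutions $r^{\pm(\mu-j\nu/3)}$. Hence the coefficients continue to the end together with $U$, and have expansions there with exponents in $\mathbb Q+\mathbb Q\nu$. If logarithms occurred, the coefficient of the highest power of $\ln r$ would be conserved and would have no $y^0$ term, contradicting (R).
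\end{proof}

\subsection{The leading exponents}

We first treat systems with two exponentials. They are Lotka--Volterra systems, and we use the method of restricting a Darboux polynomial to the coordinate planes, as in Moulin Ollagnier's work \cite{MO}.

\begin{lemma}\label{L4}
Let $\Omega=r^2+E$ with $0\neq E\propto e^{\alpha u+\beta v}$, where $\alpha,\beta$ are real and $\alpha-\beta$ is irrational. Suppose that there is a charge
\[
F=e^{-\mu\chi}r^m\,\mathcal R\big(E/r^2,\;p/r,\;\bar p/r\big),
\]
with $\mathcal R$ a polynomial of definite parity in $(p,\bar p)$, which reduces to $P^\mu J^m$ at $E=0$. Assume $\mu\ge0$ and $(\mu,m)\ne(0,0)$.

If $\mu=0$, then $\alpha+\beta=0$. If $\mu>0$, then $\alpha=1$, or $\alpha=2$ and $m=0$, or $\alpha=\frac12$ and $m=\mu$.
\end{lemma}

\begin{proof}
Suppose first that $\beta$ is irrational, and for the moment allow $\mu$ to have either sign. The variables $z_0=\bar p$, $z_1=r^2/\bar p$, $z_2=E/\bar p$ satisfy $p=z_1+z_2$ and
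\[
\dot z_0=-z_0(z_1+\beta z_2),\quad
\dot z_1=z_1\big(z_0+(\beta-1)z_2\big),\quad
\dot z_2=z_2\big(\alpha z_0+(1-\beta)z_1\big).
\]
Since $E/r^2=z_2/z_1$ and $\bar p^2/r^2=z_0/z_1$, we can write
\[
F=\bar p^{\,\xi_0}e^{\xi_1u+\xi_2v}\,\Pi(z_0,z_1,z_2),
\]
with $\Pi$ a homogeneous polynomial of some degree $d$, divisible by none of the $z_i$. Conservation means that $\dot\Pi=K\Pi$, where
\[
K=-\xi_1z_0+(\xi_0+\xi_2)z_1+(\beta\xi_0+\xi_2)z_2 .
\]
On each coordinate plane, $\Pi$ factors into invariant linear forms. Up to nonzero constant factors in $\Pi$,
\[
\begin{array}{lll}
z_2=0:&\Pi=z_0^{i_1}z_1^{j_1}(z_0+z_1)^{m_1},&K=j_1z_0-i_1z_1,\\[2pt]
z_1=0:&\Pi=z_0^{i_2}z_2^{j_2}(\alpha z_0+\beta z_2)^{m_2},&K=\alpha j_2z_0-\beta i_2z_2,\\[2pt]
z_0=0:&\Pi=z_1^{i_3}z_2^{j_3}(z_1+z_2)^{m_3},&K=(\beta-1)(i_3z_2-j_3z_1),
\end{array}
\]
where we take $j_2=0$ if $\alpha=0$. Comparing the coefficients of $K$ gives
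\[
j_1=\alpha j_2,\qquad i_1=(\beta-1)j_3,\qquad \beta(i_2+i_3)=i_3 .
\]
As $\beta$ is irrational, $i_1=i_2=i_3=j_3=0$. So $K=j_1z_0$ and $F=e^{-j_1u}\Pi$. Setting $z_2=0$ shows that $\mu=j_1\ge0$, $m=m_1$ and $d=\mu+m$.

If $\mu=0$, then $j_2=0$. The three restrictions of $\Pi$ must have matching coefficients of $z_0^d$, $z_1^d$ and $z_2^d$. This gives $\alpha^d=\beta^d$, so $\alpha=-\beta$.

If $\mu>0$, then $\alpha=\mu/j_2$ is a positive rational number. By (\ref{test}), either $\alpha$ is an integer, or $\alpha=\frac12$ and $m=\mu$. Now expand around $E$ instead of $r^2$. The restriction to $z_1=0$ shows that the leading term is $P'^{j_2}J'^{m_2}$, and the exponents in (\ref{test}) become $1/\alpha$ and $1/\beta$. So either $1/\alpha$ is an integer, or $\alpha=2$ and $j_2=m_2$. In the last case $\mu=2j_2=d$, so $m=0$. The two alternatives together leave the three stated cases.

If $\beta$ is rational, then $\alpha$ is irrational. The mirror of the argument above gives $-\mu\ge0$, so $\mu=0$ and $\alpha+\beta=0$.
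\end{proof}

We now reduce the general problem to Lemma~\ref{L4}. If $\mu>0$, work at $r=\infty$, with $\epsilon=1$ and $m_*=\deg f$. If $\mu=0$, work at $r=0$, with $\epsilon=-1$ and $m_*\geq 1$ the order of vanishing of $f$ at $0$. For any irrational real number $\eta$, define the injective map
\[
\lambda(q+q'\nu)=\epsilon q+\eta q',\qquad q,q'\in\mathbb Q .
\]
The exponents of $U$ lie in finitely many classes modulo $\mathbb Z$, so one of them, $\sigma_*$, has the largest value of $\lambda$.

Give weight $\lambda(s)$ to $r^s$, weight $\lambda(1)$ to $p$ and $\bar p$, and weight $0$ to $e^{-\mu\chi}$. Give $y$ the largest weight for which no term of $\Omega$ outweighs $r^2$. With a constant $C_*\ne0$, the part of $\Omega$ of top weight is then
\[
\begin{array}{lll}
\text{(a)}&r^2+C_*y^3r^{\sigma_*}&\text{if }k=0\text{ or }\lambda(\sigma_*+1)>0,\\[2pt]
\text{(b)}&r^2+\kappa y^2&\text{if }k\ne0\text{ and }\lambda(\sigma_*+1)<0,\\[2pt]
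\text{(c)}&r^2+\kappa y^2+C_*y^3/r&\text{if }k\neq0\text{ and }\sigma_*=-1 .
\end{array}
\]

\begin{lemma}\label{L5}
No term of $F$ has weight above $\lambda(m_*)$. Case {\rm(c)} does not occur, and case {\rm(b)} requires $\mu=0$. In case {\rm(a)}, $\sigma_*=0$ if $\mu=0$. If $\mu>0$, then $\sigma_*=2-\nu$, or $\sigma_*=4-\nu$ and $m_*=0$, or $\sigma_*=1-\nu$ and $m_*=\mu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L3}, $F$ has a part $F_*$ of top weight, which is a finite sum of monomials. The conservation equations respect the weights, so $F_*$ is conserved for the top part of $\Omega$. By (R) it has a $y^0$ term. This term must be $f_{m_*}P^\mu J^{m_*}$, which has weight $\lambda(m_*)$.

In case (a), the terms of $F_*$ in each class of $j$ modulo $3$ are separately conserved, so by (R) only powers of $y^3$ occur. Likewise only powers of $y^2$ occur in case (b). As $\lambda$ is injective, $F_*$ has the form required in Lemma~\ref{L4}. That lemma gives the claims, with $\alpha=(\sigma_*+\nu)/2$, $\beta=(\sigma_*-\nu)/2$ in case (a) and $\alpha=-\beta=\nu/3$ in case (b).

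In case (c), introduce a second grading in which $y$ has degree $1$, the velocities $p,\bar p$ have degree $\frac32$, and $r$ and $e^{-\mu\chi}$ have degree $0$. The top-degree part of $F_*$ is conserved for $E_1=C_*y^3/r$. It is not constant, since $(\mu,m_*)\ne(0,0)$. Being homogeneous in both gradings, it is one exponential in $u,v$ times a function of $p/\sqrt{E_1}$. By (K2) it is therefore a multiple of one monomial $P'^{\mu'}J'^{m'}$.

The first correction is $E_2=\kappa y^2$. Using $\nu^2=3$, the exponents in (\ref{test}) are
\[
\alpha=\frac{2\nu}{3(\nu-1)}=1+\frac\nu3,\qquad \beta=\frac{2\nu}{3(\nu+1)}=1-\frac\nu3 .
\]
So (\ref{test}) requires $\mu'+2m'\nu/3=0$, that is, $\mu'=m'=0$. This is a contradiction.
\end{proof}

\subsection{The flat universe}

Let $k=0$. For large positive $\eta$, the exponent $\sigma_*$ has the largest coefficient of $\nu$ among the exponents of $U$. For large negative $\eta$ it has the smallest. By Lemma~\ref{L5}, all exponents of $U$ are rational if $\mu=0$, and all lie in $-\nu+\mathbb Q$ if $\mu>0$.

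If $\mu=0$, Lemma~\ref{L2} leaves only the exponents $0,-1,-2,\dots$. The smallest one present is $\sigma_*=0$, so $U$ is of type (I).

If $\mu>0$ and $C=0$, then $U$ is a sum of powers $r^{2i-\nu}$ with $i\ge1$. The largest exponent is at most $4-\nu$, so $U$ is of type (II).

It remains to treat $\mu>0$ and $C\neq0$. Now (\ref{res}) forces $m_*=\mu$, so $\sigma_*\le2-\nu$ and
\begin{equation}\label{V}
V:=r^{\nu-2}U=A+\frac Cr\,\Phi(r^{-2}),\qquad \Phi(x)=\sum_{i\ge0}\frac{g_i\,x^i}{\gamma(1-\nu-2i)} .
\end{equation}
We show in three steps that $f$ is a monomial. Then $\Phi$ is constant and $U$ is of type (III).

\smallskip\noindent
\emph{Step 1: $F$ does not involve $\bar p$.} Take $\eta=\nu$, so that $\lambda$ is the identity and $y$ has weight $(2-\sigma_*)/3\ge\nu/3$. Suppose that $\bar c_i\neq0$, with $i\ge1$ maximal. By (\ref{chain}), $\bar c_i$ depends only on $v$, so it is a combination of terms $e^{-\mu\chi}y^jr^{\mu-j\nu/3}$. Each term of $\bar c_i\bar p^{\,i}$ then has weight at least $\mu+i>m_*$. This contradicts Lemma~\ref{L5}.

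\smallskip\noindent
\emph{Step 2: $V$ is algebraic in $r$.} The charge is even, since $\mu+m_*=2\mu$. By Step 1 and (\ref{chain}),
\[
c_0=c_0(v),\qquad \partial_u(\Omega^2c_2)=\Omega\,c_0'(v).
\]
The $y^0$ term of $c_0$ is $f_\mu e^{\mu v}$, so $c_0'\ne0$. Put $\rho=r^2$ and $\zeta=e^{-\nu v}=y^3r^{-\nu}$. Then $\Omega=\rho(1+\zeta V)$, and $\partial_u=\rho\,\partial_\rho$ at fixed $\zeta$.

By (R) only powers of $y^3$ occur in $F$. So $e^{-\mu v}c_2$ is a polynomial in $\zeta$, and $e^{-\mu v}c_0'=S_1(\zeta)$ is a nonzero polynomial with constant coefficients. Integrating in $\rho$ gives
\[
e^{-\mu v}\,\Omega^2c_2=S_1(\zeta)\Big(\rho+\zeta\!\int\! V\,d\rho\Big)-S_2(\zeta),
\]
where $S_2$ is also a polynomial with constant coefficients.

Substitute the nonconstant function $\zeta=-1/V(\rho)$, for which $\Omega=0$. With $T=S_2/S_1$ this gives $\rho+\zeta\int Vd\rho=T(\zeta)$. Differentiating in $\rho$ gives $\int Vd\rho=T'(\zeta)$. Hence
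\[
\rho=T(\zeta)-\zeta T'(\zeta),\qquad \zeta=-1/V .
\]
So $V$ is algebraic, and therefore so is $\Phi$.

\smallskip\noindent
\emph{Step 3: $f$ has no nonzero root.} We use Darboux's coefficient asymptotics \cite{FS}. An algebraic power series that is not a polynomial has coefficients
\begin{equation}\label{darboux}
R^{\,i}\,i^{\,s}\Big(\sum_bD_b\,\omega_b^{\,i}+o(1)\Big),
\end{equation}
where $R>0$, the $D_b$ are nonzero, the $\omega_b$ are finitely many distinct numbers of modulus one, and $s$ is \emph{rational}. This is Flajolet's transcendence criterion \cite{Fl}. The finite sum in (\ref{darboux}) does not tend to zero, so $R$ and $s$ are determined by the coefficients.

If $f$ had nonzero roots, then
\[
\sum_i g_ix^i=\prod_b(1-\rho_bx)^{-\nu n_b/\mu},
\]
with distinct $\rho_b\ne0$ and positive integers $n_b$. The same asymptotics would give (\ref{darboux}) for $g_i$, with $s=\nu n_b/\mu-1$ for some $b$. By the reflection and Stirling formulas,
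\[
\frac1{\gamma(1-\nu-2i)}=\frac{\pi\,\Gamma(i+\frac12)\,\Gamma(i+\frac12+\nu)}{\sin(\pi\nu)\,\Gamma(2i+\nu)}\sim\text{const}\cdot4^{-i}\,i^{1/2}.
\]
The coefficients of $\Phi$ would then have the irrational exponent $s=\nu n_b/\mu-\frac12$, contradicting Step 2. This proves necessity for $k=0$.

\subsection{The open and closed universes}

Let $k\neq0$, and suppose first that $\mu>0$. By Lemma~\ref{L5} we are in case (a) for every $\eta$, and $\sigma_*=q-\nu$ with $q\le4$. For $\eta>5$ this gives $\lambda(\sigma_*+1)\le5-\eta<0$, contradicting (a). Hence $\mu=0$.

Case (a) would now require $\sigma_*=0$ and $\lambda(1)>0$, whereas $\lambda(1)=-1$. So case (b) holds for every $\eta$, and every exponent $\sigma$ of $U$ satisfies $\lambda(\sigma+1)<0$ for every $\eta$. This excludes the exponents $2i\pm\nu$ and the negative integers. By Lemma~\ref{L2} only $\sigma=0$ remains, so $U$ is of type (I).

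\subsection{Charges and general solutions}

\begin{center}\bf i. Type (I), any $k$\end{center}

Here $\ddot\psi=-e^{2\psi}$, so $Q=\dot\psi^2+e^{2\psi}$ is conserved. The solution is given by
\begin{equation}
e^{\psi}=\frac{\sqrt Q}{\cosh\big(\sqrt Q\,(\tau-\tau_0)\big)},\qquad 3\dot y^2=y^2\big(Q+\kappa y^2+Uy^3\big),
\end{equation}
and the second equation is integrated by an elliptic integral. The case $U=0$ is in \cite{CLW}, and the case $k=0$ is in \cite{CP}.

For the other two types we solve (\ref{red}) on the intervals where $P\neq0$. The physical variables are then
\begin{equation}
e^\psi=\sqrt{XY},\qquad a=\Big(\frac XY\Big)^{\nu/12}(XY)^{-1/4},\qquad dt=-\frac{a^3e^{-\psi}}{|h|\,P}\,dY .
\end{equation}

\begin{center}\bf ii. Type (II), $k=0$\end{center}

Here $w=AY^{-\nu}+BXY^{1-\nu}$, and (\ref{red}) shows that
\begin{equation}
Q=\frac12P^2+\frac{B}{2-\nu}\,Y^{2-\nu}
\end{equation}
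is conserved. This fixes $P(Y)$. Also $d(X/P)/dY=-(1+AY^{-\nu})/P^3$, so
\begin{equation}
X=P\Big(\Theta-\int^Y\frac{1+AY^{-\nu}}{P^3}\,dY\Big).
\end{equation}
The constants satisfy $dX\wedge dP=d\Theta\wedge dQ$. The Hojman vector (\ref{Z}) has $Z^X=Q\Theta P$ and $Z^P=0$. For $B=0$ the charge is a function of the linear charge $P$, and we recover the exponential model of \cite{CP}.

\begin{center}\bf iii. Type (III), $k=0$\end{center}

Here $w=AY^{-\nu}+BX^{-1/2}Y^{-1/2-\nu}$, and (\ref{red}) gives $d(XP^2)/dY=-(1+AY^{-\nu})$. Hence
\begin{equation}
Q=XP^2+Y+\frac{A}{1-\nu}\,Y^{1-\nu}
\end{equation}
is conserved. Reversing time if necessary, take $P>0$. Integrating $d(1/P)/dY=w_X/P^3$ gives
\begin{equation}\label{solIII}
D=Q-Y-\frac{AY^{1-\nu}}{1-\nu},\qquad
\frac1P=\Theta-\frac B2\int^Y\frac{Y^{-1/2-\nu}}{D^{3/2}}\,dY,\qquad X=\frac{D}{P^2}.
\end{equation}
Again $dX\wedge dP=d\Theta\wedge dQ$. The Hojman vector has $Z^X=2Q\Theta XP$ and $Z^P=-Q\Theta P^2$.

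All three charges are quadratic in the velocities. This completes the proof of Theorem~\ref{main}. \hfill$\square$

\medskip
Type (III) with $\nu=\sqrt3$ and $A,B>0$ is of particular interest, because $U$ has a positive minimum at
\[
e^{\psi_*}=\frac{B(\nu-1)}{A(2-\nu)} .
\]
Since $\Omega>0$, every solution that expands in the Einstein frame has $P>0$ throughout, and $Y$ decreases. The function $D(Y)$ is decreasing and has one simple zero $Y_1$, at which the integral in (\ref{solIII}) diverges. So every expanding solution can be written as
\[
\frac1P=\frac B2\int_Y^{Y_0}\frac{Y^{-1/2-\nu}}{D^{3/2}}\,dY,\qquad 0<Y<Y_0<Y_1 .
\]
As $Y\to Y_0$, we have $X\propto(Y_0-Y)^2$, and $\bar a$ vanishes at a finite cosmic time. As $Y\to0$,
\[
D\sim\frac{AY^{1-\nu}}{\nu-1},\qquad \frac1P\sim\frac{B}{2-\nu}\Big(\frac{\nu-1}{A}\Big)^{3/2}Y^{\nu/2-1}.
\]
Hence $e^\psi=\sqrt{YD}/P\to e^{\psi_*}$. Moreover $p^2/y^3=XD/y^3\to U(\psi_*)$, and $p\bar p=\Omega$ gives the same limit for $\bar p^2/y^3$. The dilaton therefore comes to rest, and the squared string-frame Hubble rate tends to $W(\psi_*)/6$. The late-time universe is de Sitter space.

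\section{Discussion}

The first point concerns the role of the flux. For $h=0$ there are many integrable potentials, some with cubic charges \cite{FSS,SS}. Types (II) and (III) belong to the known flux-free family $C_1e^{(s+1)\varphi}+C_2e^{(2s+1)\varphi}$, with $\varphi=-\nu\psi$, in which $s$ is arbitrary. The flux selects $s=-2/\nu$ and $s=-1/\nu$. Apart from these and the constant $U$, it removes the polynomial charges of every potential.

The second point concerns familiar potentials. For $h\neq0$ there is no polynomial charge for a nonzero constant $W$, which describes a central charge deficit. This holds for every $k$, although the flat model passes a weak Painlev\'e test \cite{MLC}. There is also none for a nonconstant polynomial $W$, or for the double exponentials of gaugino condensation. The potentials of \cite{DGR} have none either, even without their additive constant $\frac12$. The only exceptions are the exponentials $W\propto e^{q\psi}$ with $k=0$ and $q\in\{2\pm\sqrt3,\,3\pm\sqrt3,\,5\pm\sqrt3\}$, and with $q=1$ for any $k$.

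The third point is that $\nu^2=3$ entered the classification only in case (c) of Lemma~\ref{L5}, which needs $k\neq0$. So the flat classification holds for every irrational $\nu$. In units $8\pi G=1$, it covers all models with kinetic term $\frac12(\partial\phi)^2+\frac12e^{c\phi}(\partial\vartheta)^2$, an analytic potential depending only on $\phi$, and nonzero axion momentum, provided that $\nu=\pm2\sqrt6/c$ is irrational. The dictionary is $\psi=-c\phi/2$.

Our theorem does not classify non-polynomial charges, and it does not exclude particular exact solutions for other potentials. We also do not claim that types (II) and (III) arise from a specific compactification.

\section{Conclusion}

We have found all analytic dilaton potentials for which FRW string cosmology with nonzero Kalb--Ramond flux has a polynomial Hojman charge of any degree. There are five families in a flat universe and one in a curved universe. Each already has a quadratic charge, so higher degrees give no further potentials. All of them are solved by quadratures, and they include a model whose expanding solutions all end in de Sitter space with a stabilized dilaton.

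\end{document}
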